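\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\LL}{\mathcal L}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ev}{\operatorname{ev}}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title{Smooth Gaussian fields are determined by their local maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the inverse problem for the critical points of a smooth, non-degenerate, centred Gaussian field in dimension $d\geq2$. The law of the positions of its local maxima, or of its critical points with index in any prescribed set, determines the law of its gradient up to one multiplicative constant. Neither stationarity nor the heights of the points are needed. For local maxima, two correlation functions, whose orders depend only on $d$, already suffice. This is a real counterpart of Calabi's rigidity for Gaussian analytic functions. For the process of all critical points, two correlation functions suffice when the covariance is analytic, whereas no bounded order suffices in the smooth class.

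\smallskip
{\bf Key words:} Gaussian random fields; Critical points; Identifiability; Calabi rigidity; Kac-Rice formula.

\smallskip
{\bf AMS Classification:} 60G60, 60G15, 60G55.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the information carried by the positions of the critical points of a Gaussian field. These positions are sometimes all that one observes. In cosmology, peaks of a Gaussian density field model the sites where structures form \cite{BBKS}. In spatial statistics, the maxima, saddles or critical points of a latent Gaussian field have been put forward as a class of models for point patterns \cite{CCW}, next to Cox, Gibbs and determinantal processes.

A basic question about such a class is whether it is \emph{identifiable}. Multiplying a field by a positive constant, or adding a random constant to it, does not move its maxima. Can two Gaussian fields which differ in any other way have maxima with the same law? The corresponding question is settled for determinantal processes with a symmetric kernel, whose law determines the kernel up to a change of signs \cite{Ste}. It is also settled for zeros of Gaussian analytic functions. There the first intensity alone determines the law of the function, up to a deterministic factor without zeros. This is known as \emph{Calabi's rigidity} \cite{Cal,Sod}, and it rests on a formula which expresses the intensity as the Laplacian of the logarithm of the variance. For critical points of real fields the first intensity is far from sufficient, and the higher ones involve conditional expectations of absolute values of determinants, with no closed form in general.

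We prove that identifiability holds in every dimension $d\geq 2$, for smooth non-degenerate fields and for every prescribed set of indices. Stationarity is not required, and the only ambiguity on the gradient is a constant factor. We also determine when finitely many correlation functions are enough. This is the case exactly when the set of indices is not invariant under $\ell\mapsto d-\ell$, so in particular for local maxima. For analytic covariances it is always the case.

Earlier work goes from the field to the points, mostly for stationary isotropic fields. The intensity of critical points of each index was computed by Cheng and Schwartzman \cite{CS}. The two-point function at short distance was analysed by Beliaev, Cammarota and Wigman \cite{BCW}, Aza\"is and Delmas \cite{AD}, and Ladgham and Lachi\`eze-Rey \cite{LL}. Chevallier, Coeurjolly and Waagepetersen \cite{CCW} describe the intensities of all orders. Read backwards, the explicit formulas give a few ratios of spectral moments. We know of no earlier result which recovers the whole covariance, even in the isotropic planar case.

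Our method is to look at the rare event that many maxima lie in a very small ball. On this event the rescaled field is close to a polynomial, and a generic polynomial can be recovered, up to a factor, from sufficiently many of its maxima. The shape of the cluster thus reveals some high order derivatives of the field, and its law reveals their conditional covariance. We then descend to the covariance of the gradient, using the relations imposed by the symmetry of mixed derivatives.

Section \ref{s:tools} introduces the fields and these relations. Section \ref{s:kr} recalls the correlation functions. Section \ref{s:one} carries out the descent at one point. The main theorem is stated and discussed in Section \ref{s:main}, and proved in Section \ref{s:proofs}.

\section{Assumptions and tools}\label{s:tools}

Throughout, $d\geq2$ and $U\subset\R^d$ is open and connected. The index of a critical point of $\psi:U\to\R$ is the number of negative eigenvalues of the Hessian $\nabla^2\psi$ at that point. For a non-empty set $\LL\subset\{0,\dots,d\}$, let
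\[
\X_\LL(\psi)=\{x\in U:\ \nabla\psi(x)=0,\ \text{the index of $x$ belongs to }\LL\}.
\]
Local maxima correspond to $\LL=\{d\}$. We write $d-\LL=\{d-\ell:\ell\in\LL\}$.

\begin{assumption}\label{ass}
The field $\psi:U\to\R$ is centred, Gaussian and a.s.\ of class $\mathcal C^\infty$. Every finite subfamily of $\{\partial^\alpha\psi(x):x\in U,\ |\alpha|\geq1\}$ is a non-degenerate Gaussian vector.
\end{assumption}

A stationary field satisfies this assumption if its spectral measure has all moments finite and its support has non-empty interior, because a non-zero exponential polynomial cannot vanish on an open set. Objects attached to a second field $\tilde\psi$ carry a tilde.

\begin{remark}\label{r:res}
Let $Y$ be a finite family of derivatives of $\psi$, of positive orders, at points $y_1,\dots,y_k$. The \emph{residual field} $\psi-\E[\psi\,|\,Y]$ has the law of $\psi$ given $Y=0$. It satisfies Assumption \ref{ass} on $U\setminus\{y_1,\dots,y_k\}$, and this set is connected since $d\geq2$.
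\end{remark}

Let $H_j$ be the space of real homogeneous polynomials of degree $j$ in $d$ variables, and let $P_j=H_1\oplus\dots\oplus H_j$. We use the monomial bases to identify linear maps and bilinear forms with matrices. We denote by $S_i:H_j\to H_{j+1}$ the multiplication by the $i$-th variable.

\subsection{Dependency structure}

For $j\geq1$ and $h\in H_j$, put
\[
X_j(h)=h(\partial)\psi(x)-\E\big[h(\partial)\psi(x)\ \big|\ \partial^\alpha\psi(x),\ 1\leq|\alpha|<j\big],
\qquad G_j(h,h')=\E[X_j(h)X_j(h')].
\]
These objects depend smoothly on $x$, which is omitted from the notation. The matrix $G_j$ is positive definite, and $X_j(h)$ is orthogonal to $X_k(h')$ for $k\neq j$. Define $T_{j-1}=T_{j-1}(x):H_j\to H_{j-1}$ by $T_0=0$ and
\[
X_j(h)=(h-T_{j-1}h)(\partial)\psi(x)+\text{derivatives of order at most }j-2 .
\]
The next identities are the classical Frenet and Gauss equations for the higher normal spaces of a submanifold \cite[Chapter 7]{Spi}, written for the map $x\mapsto\psi(x)\in L^2(\PP)$.

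\begin{lemma}\label{l:frenet}
Let $A_{j,i}=T_jS_i-S_iT_{j-1}$ and, for $j\geq2$, $B_{j,i}=-G_{j-1}^{-1}S_i^{\top}G_j$. Then
\begin{equation}\label{e:frenet}
\partial_iX_j(h)=X_{j+1}(S_ih)+X_j(A_{j,i}h)+X_{j-1}(B_{j,i}h),
\end{equation}
where the last term is absent for $j=1$. Moreover
\begin{equation}\label{e:metric}
\partial_iG_j=A_{j,i}^\top G_j+G_jA_{j,i},
\end{equation}
and, for $j\geq 2$,
\begin{equation}\label{e:gauss}
\partial_kA_{j,i}+A_{j,k}A_{j,i}+B_{j+1,k}S_i+S_kB_{j,i}\quad\text{is symmetric in }(i,k).
\end{equation}
\end{lemma}

\begin{proof}
The variable $\partial_iX_j(h)$ equals $(S_ih-S_iT_{j-1}h)(\partial)\psi(x)$ plus derivatives of orders $1,\dots,j-1$. This gives its components on $X_{j+1}$ and $X_j$. For $k<j$ we have
\[
\E[\partial_iX_j(h)\,X_k(h')]=-\E[X_j(h)\,\partial_iX_k(h')].
\]
The right side is $0$ for $k\leq j-2$ and $-G_j(h,S_ih')$ for $k=j-1$, which proves \eqref{e:frenet}. Equation \eqref{e:metric} follows by differentiating the definition of $G_j$. The matrix in \eqref{e:gauss} gives the component of $\partial_k\partial_iX_j(h)$ on $X_j$.
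\end{proof}

\section{The Kac-Rice formula}\label{s:kr}

We need two known facts. The first is the Kac-Rice formula \cite[Theorems 6.3 and 6.4]{AW}. The second is due to Gass and Stecconi \cite{GS}, see also Ancona and Letendre \cite{AL}. It is stated there for fields with non-degenerate Taylor polynomials, and we apply it to the sum of $\psi$ and an independent Gaussian constant.

\begin{theorem}\label{t:kr}
Let $\psi$ satisfy Assumption \ref{ass}.
\begin{enumerate}
\item[(a)] For $m\geq1$ and measurable $g:U^m\to[0,\infty)$,
\[
\E\sum_{\substack{x_1,\dots,x_m\in\X_\LL(\psi)\\ \text{distinct}}}g(x_1,\dots,x_m)=\int_{U^m}g\,K_m,
\]
where the $m$-point correlation function is
\[
K_m(x_1,\dots,x_m)=\phi(0)\,\E\Big[\prod_{i=1}^m|\det\nabla^2\psi(x_i)|\,\mathbf 1_{\{\text{index of }\nabla^2\psi(x_i)\in\LL\}}\ \Big|\ \nabla\psi(x_i)=0,\ i\leq m\Big]
\]
and $\phi$ is the density of $(\nabla\psi(x_i))_{i\leq m}$.
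\item[(b)] The number of critical points of $\psi$ in a compact subset of $U$ has finite moments of all orders.
\end{enumerate}
\end{theorem}

The law of $\X_\LL(\psi)$ determines every $K_m$. Equalities between correlation functions are meant almost everywhere.

\section{Covariance at one point}\label{s:one}

Let $n\geq2$, and write
\[
J_x\psi=\sum_{1\leq|\alpha|\leq n+1}\frac{\partial^\alpha\psi(x)}{\alpha!}\,z^\alpha\in P_{n+1},\qquad E=H_n\oplus H_{n+1}.
\]
The \emph{precision form} of a non-degenerate centred Gaussian vector is the quadratic form $Q$ such that its density is proportional to $e^{-Q/2}$. If $Q$ is the precision form of $J_x\psi$, its restriction to $E$ is the precision form of the derivatives of orders $n$ and $n+1$, given those of orders $1,\dots,n-1$. We show that this restriction determines $Q$, when it is known at all points.

\begin{proposition}\label{p:one}
Let $\psi,\tilde\psi$ satisfy Assumption \ref{ass}. Suppose that for every $x\in U$ the precision forms of $J_x\psi$ and $J_x\tilde\psi$ are proportional on $E$. Then there is a constant $c>0$ such that $\Cov(J_x\tilde\psi)=c\,\Cov(J_x\psi)$ for all $x\in U$.
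\end{proposition}

\begin{proof}
By hypothesis there is a smooth function $c>0$ such that
\begin{equation}\label{e:ind}
\tilde G_j=cG_j,\qquad\tilde G_{j+1}=cG_{j+1},\qquad\tilde T_j=T_j\qquad\text{on }U
\end{equation}
for $j=n$. We assume \eqref{e:ind} for some $2\leq j\leq n$ and prove it for $j-1$.

To a matrix $Y$ indexed by monomials, associate the polynomial $Y(\xi,\eta)=\sum Y_{\alpha\beta}\xi^\alpha\eta^\beta$. The matrices $S_iY$, $YS_i^\top$ and $Y^\top$ then correspond to $\xi_iY(\xi,\eta)$, $\eta_iY(\xi,\eta)$ and $Y(\eta,\xi)$.

Let $Y=(T_{j-1}-\tilde T_{j-1})G_j^{-1}$, so that $\tilde A_{j,i}-A_{j,i}=S_iYG_j$. Let $v=\nabla\log c$. Comparing \eqref{e:metric} for the two fields gives $v_iG_j^{-1}=S_iY+(S_iY)^\top$, that is,
\begin{equation}\label{e:poly}
v_i\,G_j^{-1}(\xi,\eta)=\xi_iY(\xi,\eta)+\eta_iY(\eta,\xi),\qquad 1\leq i\leq d .
\end{equation}
Since $d\geq2$, we can take $\eta=\xi$ real, non-zero and orthogonal to $v$. Multiplying by $v_i$ and summing gives $|v|^2G_j^{-1}(\xi,\xi)=0$. The matrix $G_j^{-1}$ is positive definite, so $v=0$ and $c$ is constant. Now \eqref{e:poly} for $i=1,2$ gives $(\xi_1\eta_2-\xi_2\eta_1)Y(\xi,\eta)=0$. Hence $Y=0$, $\tilde T_{j-1}=T_{j-1}$ and $\tilde A_{j,i}=A_{j,i}$ on $U$.

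We also have $\tilde B_{j+1,i}=B_{j+1,i}$, and $\tilde B_{j,i}-B_{j,i}=ZS_i^\top G_j$ with $Z=G_{j-1}^{-1}-c\,\tilde G_{j-1}^{-1}$. Comparing \eqref{e:gauss} for the two fields gives $S_1ZS_2^\top=S_2ZS_1^\top$, that is, $(\xi_1\eta_2-\xi_2\eta_1)Z(\xi,\eta)=0$. So $Z=0$, and \eqref{e:ind} holds for $j-1$.

Thus $\tilde G_j=cG_j$ for $j\leq n+1$, and the coefficients in \eqref{e:frenet} are the same for both fields when $j\leq n$. Start from $\partial_i\psi=X_1(\xi_i)$ and differentiate at most $n$ times. This expresses each derivative of order at most $n+1$ in terms of $X_1,\dots,X_{n+1}$, with the same coefficients for both fields. The conclusion follows by orthogonality.
\end{proof}

\section{Identifiability}\label{s:main}

We say that $\psi$ and $\tilde\psi$ are \emph{equivalent} if, for some constant $c>0$, the fields $\nabla\tilde\psi$ and $c\nabla\psi$ have the same law. Here is our main result.

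\begin{theorem}\label{t:main}
For every $d\geq2$ there is an integer $N=N(d)$ with the following properties. Let $\LL\subset\{0,\dots,d\}$ be non-empty. In {\rm(i)} and {\rm(ii)}, let $\psi,\tilde\psi$ satisfy Assumption \ref{ass} on $U$.
\begin{enumerate}
\item[(i)] The processes $\X_\LL(\psi)$ and $\X_\LL(\tilde\psi)$ have the same law if and only if $\psi$ and $\tilde\psi$ are equivalent. This happens as soon as $K_m=\tilde K_m$ for all $m$.
\item[(ii)] Suppose that $\LL\neq d-\LL$, or that both covariance functions are real analytic on $U\times U$. If $K_N=\tilde K_N$ and $K_{2N}=\tilde K_{2N}$, then $\psi$ and $\tilde\psi$ are equivalent.
\item[(iii)] Suppose that $\LL=d-\LL$. For every $k\geq2$ there are two stationary fields on $\R^d$ which satisfy Assumption \ref{ass}, are not equivalent, and have $K_m=\tilde K_m$ for all $m\leq k$.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem is false for $d=1$. If $\tilde\psi'=b\,\psi'$ with $b$ smooth, positive and deterministic, the two processes have the same maxima and minima.
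\end{remark}

\begin{ex}[Stationary fields]
Let $\psi,\tilde\psi$ be stationary and satisfy Assumption \ref{ass}, with spectral measures $F,\tilde F$. If their maxima have the same law, then $|\lambda|^2\tilde F(d\lambda)=c^2|\lambda|^2F(d\lambda)$. So the positions of the peaks determine the power spectrum away from the origin, up to a factor.

Suppose moreover that $F$ and $\tilde F$ are distinct probability measures without atoms. The two processes of maxima are then ergodic and have distinct laws, so these laws are mutually singular. One realisation of the peaks in $\R^d$ tells the two fields apart.
\end{ex}

\begin{ex}[Symmetries]
Let $\Phi$ be a smooth diffeomorphism of $U$. By (i), it preserves the law of $\X_\LL(\psi)$ if and only if $\psi\circ\Phi$ is equivalent to $\psi$. In particular, a stationary field satisfying Assumption \ref{ass} is isotropic as soon as its process of maxima is isotropic. Indeed, for a rotation, comparing the values of $\E|\nabla\psi(0)|^2$ gives $c=1$.
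\end{ex}

\subsection{Discussion and related literature}

For a stationary isotropic field, $K_1$ depends only on the ratio of the fourth spectral moment to the second \cite{CS}. In the plane, the limit of $K_2$ on the diagonal, for all critical points, brings in the sixth moment \cite{BCW,LL}. Hence Calabi's rigidity cannot hold in its original form, with the first intensity alone. Part (ii) shows that it holds with two correlation functions of higher order.

The value of $N$ given by the proof is large. For $d=2$ one may take $N=4328$. We do not know the smallest orders which suffice, and the proof does not provide a practical estimator. Assumption \ref{ass} excludes fields which solve a linear differential equation, such as the monochromatic random wave, and we do not treat those.

\section{Proofs}\label{s:proofs}

\subsection{Clusters}

The following lemma is proved in Section \ref{s:poly}.

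\begin{lemma}\label{l:poly}
For every sufficiently large $n$ there is an integer $N$ with the following property. For each $\ell\in\{0,\dots,d\}$ there are $p_0\in P_n$, of degree $n$, and distinct non-degenerate critical points $z_1,\dots,z_N\in\R^d$ of $p_0$, all of index $\ell$, such that
\begin{equation}\label{e:torelli}
\{q\in P_{n+1}:\ \nabla q(z_1)=\dots=\nabla q(z_N)=0\}=\R p_0 .
\end{equation}
\end{lemma}

From now on we fix such a pair $n,N$, for which in addition
\[
a:=\dim P_{n+1}-1=\binom{n+1+d}{d}-2
\]
is even. This holds, for instance, when $n+1+d$ is a power of two. We also fix $\ell\in\LL$, with $d-\ell\notin\LL$ if $\LL\neq d-\LL$. We put $\mathbb S=(0,\infty)$ in that case, and $\mathbb S=\R$ if $\LL=d-\LL$.

Let $x_1,\dots,x_m\in U$ be distinct, and let $\varphi$ be the density of $(J_{x_i}\psi)_{i\leq m}$ on $P_{n+1}^m$. For $e\in(E\setminus\{0\})^m$, define a positive definite $m\times m$ matrix $M(e)$ and a number $I(e)$ by
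\begin{equation}\label{e:I}
\varphi(s_1e_1,\dots,s_me_m)=\varphi(0)\exp\big(-\tfrac12s^\top M(e)s\big),\qquad
I(e)=\int_{\mathbb S^m}\prod_{i=1}^m s_i^a\ \varphi(s_1e_1,\dots,s_me_m)\,ds .
\end{equation}
The entry $M_{ij}(e)$ is a bilinear form evaluated at $(e_i,e_j)$.

\begin{lemma}\label{l:cluster}
If $K_{mN}=\tilde K_{mN}$, then $I=\tilde I$ for all distinct $x_1,\dots,x_m\in U$.
\end{lemma}

\begin{proof}
\emph{Reading a polynomial from a configuration.}
Choose a linear form $\lambda$ on $P_{n+1}$ which depends only on the part of degree $n$ and has $\lambda(p_0)=1$. Let $\mathcal A=\{\lambda=1\}$, an affine space of dimension $a$. For $\zeta\in(\R^d)^N$ put $\ev_\zeta q=(\nabla q(\zeta_k))_{k\leq N}$. By \eqref{e:torelli} and the inverse function theorem, there are disjoint closed balls $\mathcal B_k$ centred at the $z_k$, and $\delta>0$, such that, with $\mathcal B=\prod_k\mathcal B_k$:
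\begin{enumerate}
\item[(B1)] $|q|\leq C|\ev_\zeta q|$ for all $q\in\ker\lambda$ and $\zeta\in\mathcal B$;
\item[(B2)] every function within distance $\delta$ of $p_0$ in $\mathcal C^2(\bigcup_k\mathcal B_k)$ has exactly one critical point in each $\mathcal B_k$, and this point is non-degenerate of index $\ell$.
\end{enumerate}
All $\mathcal C^2$ norms below are taken on $\bigcup_k\mathcal B_k$. For $\zeta\in\mathcal B$, let $\Pi(\zeta)$ be the minimiser of the Euclidean norm $|\ev_\zeta q|$ over $q\in\mathcal A$. By (B1) it is unique, it is continuous in $\zeta$, and
\begin{equation}\label{e:ls}
|\Pi(\zeta)-q|\leq C|\ev_\zeta q|,\qquad q\in\mathcal A .
\end{equation}

For $q\in P_{n+1}$ write $q=q^-+q^+$ with $q^-\in P_n$ and $q^+\in H_{n+1}$. Let $\Delta_\varepsilon q=q^-+\varepsilon q^+$, a map which preserves $\lambda$. Let $\mathcal O=\{q\in\mathcal A:\|q^--p_0\|_{\mathcal C^2}<\delta/2\}$, and let $\chi$ be continuous on $\mathcal A^m$ with compact support in $\mathcal O^m$. Define
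\[
\Theta_\varepsilon=\sum\chi\big(\Delta_\varepsilon^{-1}\Pi(\zeta^1),\dots,\Delta_\varepsilon^{-1}\Pi(\zeta^m)\big),
\]
where the sum runs over the $(\zeta^1,\dots,\zeta^m)\in\mathcal B^m$ such that $x_i+\varepsilon\zeta^i_k\in\X_\LL(\psi)$ for all $i,k$. For small $\varepsilon$ these $mN$ points are distinct, so $\E\Theta_\varepsilon$ is determined by $K_{mN}$. We claim that
\begin{equation}\label{e:limit}
\varepsilon^{-m\kappa}\,\E\Theta_\varepsilon\ \xrightarrow[\varepsilon\to0]{}\ \int_{\mathcal A^m}\chi(v)\,I(\pi v_1,\dots,\pi v_m)\,dv .
\end{equation}
Here $\kappa=\sum_{1\leq j<n}(n-j)\dim H_j$, the map $\pi$ is the projection on $E$ along $P_{n-1}$, and $dv$ is a suitably normalised Lebesgue measure.

\emph{Rescaling.}
Let $W$ be the $\mathcal C^{n+2}$ norm of $\psi$ on a fixed compact neighbourhood of the $x_i$. It has a Gaussian tail. Let $L_\varepsilon$ multiply the part of degree $j<n$ by $\varepsilon^{n-j}$ and act as the identity on $E$. Thus $L_\varepsilon\to\pi$. Put $q_i=L_\varepsilon^{-1}J_{x_i}\psi$. Taylor's formula gives
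\begin{equation}\label{e:taylor}
u_i(z):=\varepsilon^{-n}\big(\psi(x_i+\varepsilon z)-\psi(x_i)\big)=\Delta_\varepsilon q_i(z)+\varepsilon^2\rho_i(z),\qquad\|\rho_i\|_{\mathcal C^2}\leq CW .
\end{equation}
Let $s_i=\lambda(q_i)$ and $v_i=q_i/s_i\in\mathcal A$. We have $|s_i|+|q_i^+|\leq CW$. The vector $(q_i)_{i\leq m}$ has density $\varepsilon^{m\kappa}\varphi(L_\varepsilon q_1,\dots,L_\varepsilon q_m)$. Hence $(s,v)$ has density
\begin{equation}\label{e:dens}
\varepsilon^{m\kappa}\prod_is_i^a\ \varphi(s_1L_\varepsilon v_1,\dots,s_mL_\varepsilon v_m)\ \leq\ C\varepsilon^{m\kappa}e^{-|s|^2/C},
\end{equation}
where the bound holds because $\lambda(L_\varepsilon v_i)=1$. By dominated convergence, $\varepsilon^{-m\kappa}\E[\chi(v)\mathbf 1_{\{s\in\mathbb S^m\}}]$ tends to the right side of \eqref{e:limit}. It remains to compare $\Theta_\varepsilon$ with $\chi(v)\mathbf 1_{\{s\in\mathbb S^m\}}$.

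\emph{The main event.}
Let $\theta=1/(4m(a+1))$ and
\[
\mathcal G=\{W\leq\varepsilon^{-\theta},\ |s_i|\geq\varepsilon^{1/2}\text{ for all }i\}.
\]
On $\mathcal G$ we have $W/|s_i|\leq\varepsilon^{-3/4}$. So, in $\mathcal C^2$,
\[
u_i/s_i=\Delta_\varepsilon v_i+O(\varepsilon^{5/4})=v_i^-+O(\varepsilon^{1/4}).
\]
If $\zeta\in\mathcal B$ consists of critical points of $u_i$, then \eqref{e:ls} with $q=\Delta_\varepsilon v_i$ gives
\[
|\Delta_\varepsilon^{-1}\Pi(\zeta)-v_i|\leq C\varepsilon^{1/4}.
\]
Let $\mathcal K\subset\mathcal O^m$ be a compact neighbourhood of the support of $\chi$, and let $\varepsilon$ be small. If $v\notin\mathcal K$, then $\Theta_\varepsilon=\chi(v)=0$. If $v\in\mathcal K$, then by (B2) each $u_i$ has exactly one critical point in each ball. Its index is $\ell$ if $s_i>0$ and $d-\ell$ if $s_i<0$. By the definition of $\mathbb S$ and the uniform continuity of $\chi$,
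\[
\big|\Theta_\varepsilon-\chi(v)\mathbf 1_{\{s\in\mathbb S^m\}}\big|\leq o(1)\,\mathbf 1_{\{v\in\mathcal K\}}\qquad\text{on }\mathcal G,
\]
with a deterministic $o(1)$. By \eqref{e:dens} and the tail of $W$, we have $\PP(v\in\mathcal K)=O(\varepsilon^{m\kappa})$ and $\PP(\{v\in\mathcal K\}\setminus\mathcal G)=o(\varepsilon^{m\kappa})$.

\emph{The remainder.}
If $\Theta_\varepsilon\neq0$, each $u_i$ has a tuple $\zeta\in\mathcal B$ of critical points. Applying (B1) to $\Delta_\varepsilon q_i-s_ip_0\in\ker\lambda$ and using \eqref{e:taylor}, we get $|q_i^-|\leq CW$, and so $|q_i|\leq CW$. The density of $(q_i)_{i\leq m}$ is at most $C\varepsilon^{m\kappa}$. Therefore
\[
\PP(\{\Theta_\varepsilon\neq0\}\setminus\mathcal G)\leq\PP(W>\varepsilon^{-\theta})+C\varepsilon^{m\kappa}\,\varepsilon^{1/2}\,\varepsilon^{-\theta m(a+1)}=O(\varepsilon^{m\kappa+1/4}).
\]
By Theorem \ref{t:kr}(b), $\Theta_\varepsilon$ is bounded in $L^p$ uniformly in $\varepsilon$, for every finite $p$. H\"older's inequality with $p$ large gives $\E[|\Theta_\varepsilon|\mathbf 1_{\mathcal G^c}]=o(\varepsilon^{m\kappa})$. This proves \eqref{e:limit}.

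Since $\chi$ is arbitrary, $I=\tilde I$ on $(\pi\mathcal O)^m$. The set $\pi\mathcal O$ is non-empty and open in $E\cap\mathcal A$, and $I,\tilde I$ are positively homogeneous of degree $-a-1$ in each $e_i$. So they agree on a non-empty open subset of $(E\setminus\{0\})^m$. By \eqref{e:I} they are real analytic on this connected set, hence they agree everywhere.
\end{proof}

\subsection{Conditioning}

Let $\mathcal D$ be the dual of $P_{n+1}$. We view it as the span of the $\partial^\alpha$, $1\leq|\alpha|\leq n+1$, so that $D\psi(x)=D(J_x\psi)$. For distinct points $x_i$ and subspaces $V_i\subset\mathcal D$, put
\[
R(x_1,V_1;\dots;x_m,V_m)=\log\frac{\det\Cov\big((D\tilde\psi(x_i))_{i,D}\big)}{\det\Cov\big((D\psi(x_i))_{i,D}\big)},
\]
where for each $i$ the operator $D$ runs over a basis of $V_i$. The value does not depend on the bases. For $e\in E\setminus\{0\}$, the annihilator $e^\perp\subset\mathcal D$ has dimension $a$.

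When $V_i=e_i^\perp$, the vector $(D\psi(x_i))_{i,D}$ is the image of $(J_{x_i}\psi)_i$ under a linear surjection with kernel $\bigoplus_i\R e_i$. Its density at $0$ is thus a multiple, not depending on the field, of
\[
\int_{\R^m}\varphi(s_1e_1,\dots,s_me_m)\,ds=(2\pi)^{m/2}\varphi(0)\det M(e)^{-1/2}.
\]
Hence, for any two fields satisfying Assumption \ref{ass},
\begin{equation}\label{e:RM}
R(x_1,e_1^\perp;\dots;x_m,e_m^\perp)=\log\frac{\det\tilde M(e)}{\det M(e)}+2\log\frac{\varphi(0)}{\tilde\varphi(0)} .
\end{equation}
For $m=1$, $M(e)$ is the precision form of $J_x\psi$ evaluated at $e$. So Proposition \ref{p:one} has the following consequence.
\begin{equation}\label{e:one}
\begin{gathered}
\text{If, for each $x$, $R(x,e^\perp)$ does not depend on $e$,}\\
\text{then $R(x,V)=\gamma\dim V$ with $\gamma$ independent of $x$ and $V$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{l:pole}
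If $K_{mN}=\tilde K_{mN}$, then $R(x_1,e_1^\perp;\dots;x_m,e_m^\perp)$ does not depend on $e$.
\end{lemma}

\begin{proof}
Let $I_*(e)$ be the integral in \eqref{e:I} taken over $\R^m$. It equals $I(e)$ if $\mathbb S=\R$, and the sum of the $I(\pm e_1,\dots,\pm e_m)$ otherwise. By Lemma \ref{l:cluster} it is the same for both fields.

Up to a constant, $I_*(e)$ is $\det M(e)^{-1/2}$ times a moment of the centred Gaussian vector with covariance $M(e)^{-1}$. By Wick's formula, $I_*(e)^2$ is a polynomial in $e$ divided by a power of $\det M(e)$.

Fix $e_2,\dots,e_m$. Then $\det M(e)$ is a positive definite quadratic form in $e_1\in E$, hence an irreducible polynomial. Since $a$ is even, $I_*^2$ is positive. It is homogeneous of negative degree in $e_1$, so it is not a polynomial in $e_1$. Its reduced denominator is therefore a positive power of $\det M(e)$. The same is true of $\det\tilde M(e)$. It follows that $\det\tilde M(e)/\det M(e)$ does not depend on $e_1$, and likewise for the other $e_i$. We conclude with \eqref{e:RM}.
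\end{proof}

\begin{lemma}\label{l:minors}
Suppose that $K_{mN}=\tilde K_{mN}$ for $1\leq m\leq m_0$. After multiplying $\tilde\psi$ by a positive constant, which does not depend on $m_0$, we have
\[
R(x_1,V_1;\dots;x_m,V_m)=0
\]
for all $m\leq m_0$, all distinct $x_i\in U$ and all subspaces $V_i\subset\mathcal D$.
\end{lemma}

\begin{proof}
For $m=1$ this follows from Lemma \ref{l:pole} and \eqref{e:one}, and it fixes the constant. Let $2\leq m\leq m_0$ and assume the result for $m-1$.

Fix $i$ and the pairs $(x_k,V_k)$, $k\neq i$. Form the residual fields of $\psi$ and $\tilde\psi$ given the corresponding derivatives, as in Remark \ref{r:res}, and let $R^\circ$ be their function $R$. By the Schur complement formula and the induction hypothesis,
\[
R(x_1,V_1;\dots;x_m,V_m)=R^\circ(x_i,V_i).
\]
Applying \eqref{e:one} to the residual fields gives the following rule. If, for each $x_i$, the value of $R$ at $V_i=e_i^\perp$ does not depend on $e_i$, then $R$ equals $\dim V_i$ times a number independent of $(x_i,V_i)$.

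By Lemma \ref{l:pole}, the rule applies when $V_k=e_k^\perp$ for all $k\neq i$. So $R(x_1,e_1^\perp;\dots;x_m,e_m^\perp)$ does not change when one point is moved, and it is a constant $\gamma$. We now apply the rule for $i=1,\dots,m$ in turn. Step $i$ gives
\[
R(x_1,V_1;\dots;x_i,V_i;x_{i+1},e_{i+1}^\perp;\dots;x_m,e_m^\perp)=\gamma\prod_{k\leq i}\frac{\dim V_k}{a},
\]
and this is the hypothesis needed at step $i+1$.

It remains to show that $\gamma=0$. We let two points collide and pass to a divided difference, as in the analysis of the two-point function in \cite{LL}. Take $V_i=\R\partial_1$ for all $i$, and $x_2=x_1+(t,0,\dots,0)$. Replace $\partial_1\psi(x_2)$ by $(\partial_1\psi(x_2)-\partial_1\psi(x_1))/t$, and do the same for $\tilde\psi$. Both determinants are multiplied by $t^{-2}$, and both now have positive limits as $t\to0$. Hence
\[
\gamma a^{-m}=R\big(x_1,\R\partial_1+\R\partial_1^2;\,x_3,V_3;\dots;x_m,V_m\big),
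\]
which vanishes by the induction hypothesis.
\end{proof}

\subsection{Proof of (i) in Theorem \ref{t:main}}

Equivalent fields give point processes with the same law, and hence the same correlation functions. Conversely, suppose that $K_m=\tilde K_m$ for all $m$, and normalise $\tilde\psi$ as in Lemma \ref{l:minors}.

Let $x\neq y$ in $U$ and $u,u'\in\R^d\setminus\{0\}$. Join $(x,u)$ to $(y,u')$ by a continuous path in $U\times(\R^d\setminus\{0\})$ whose first coordinate is injective. Take a subdivision $(x_i,u_i)_{i\leq m}$ of this path, including its endpoints, and put
\[
\Sigma_{ij}=\E[\partial_{u_i}\psi(x_i)\,\partial_{u_j}\psi(x_j)].
\]
If the subdivision is fine enough, then $\Sigma_{i,i+1}>0$ and $\tilde\Sigma_{i,i+1}>0$ for all $i<m$.

By Lemma \ref{l:minors}, the matrices $\Sigma$ and $\tilde\Sigma$ have the same principal minors. Two real symmetric matrices with the same principal minors satisfy $\tilde\Sigma_{ij}=\sigma_i\sigma_j\Sigma_{ij}$ for some signs $\sigma_i$ \cite{ES,Ste}. Here positivity forces $\sigma_i=\sigma_{i+1}$, so $\tilde\Sigma_{1m}=\Sigma_{1m}$. Thus the two gradients have the same covariance off the diagonal, and on it by continuity. \qed

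\subsection{Proof of (ii) in Theorem \ref{t:main}}

Normalise $\tilde\psi$ as in Lemma \ref{l:minors}, with $m_0=2$. Let $C_{x,y}$ be the bilinear form $(D,D')\mapsto\E[D\psi(x)D'\psi(y)]$ on $\mathcal D\times\mathcal D$. Taking lines for the $V_i$ gives $\tilde C_{x,x}=C_{x,x}$, and then $\tilde C_{x,y}(D,D')^2=C_{x,y}(D,D')^2$ for all $D,D'$. This is an identity between polynomials in $(D,D')$. So, for each pair $(x,y)$,
\begin{equation}\label{e:sign}
\tilde C_{x,y}=C_{x,y}\qquad\text{or}\qquad\tilde C_{x,y}=-C_{x,y}.
\end{equation}
Near the diagonal the first case holds, since both forms are positive at $(\partial_1,\partial_1)$. If the covariances are analytic, it then holds on all of $U\times U$, and we are done.

Suppose now that $\LL\neq d-\LL$, so that $\mathbb S=(0,\infty)$. Assume for a contradiction that $\tilde C_{x,y}\neq C_{x,y}$ for some pair. By continuity and \eqref{e:sign}, there are disjoint open balls $O,O'\subset U$ such that
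\begin{equation}\label{e:opp}
\tilde C_{x,y}=-C_{x,y}\neq0,\qquad (x,y)\in O\times O'.
\end{equation}
For such a pair, $\tilde\varphi(q_1,q_2)=\varphi(q_1,-q_2)$. Lemma \ref{l:cluster} then gives $I(e_1,e_2)=I(e_1,-e_2)$. For fixed $M_{11}$ and $M_{22}$, the integral over the positive quadrant in \eqref{e:I} is strictly decreasing in $M_{12}$. Therefore $M_{12}(e)=0$ for all $e$.

Fix $y\in O'$ and $e_2\in E\setminus\{0\}$. Let $\psi_1$ be the residual field of $\psi$ given $(D\psi(y))_{D\in e_2^\perp}$, and let $\psi_2$ be the residual field given $(D\psi(y))_{D\in\mathcal D}$. For $x\in O$, the precision forms of $J_x\psi_1$ and $J_x\psi_2$ take at $e_1\in E$ the values $M_{11}-M_{12}^2/M_{22}$ and $M_{11}$, which are equal. Proposition \ref{p:one} applies on $O$, with $c=1$, and gives $\Cov(J_x\psi_1)=\Cov(J_x\psi_2)$.

Let $Z=D_0\psi(x)$ with $D_0\in\mathcal D$ and $x\in O$. The last equality says that the orthogonal projection of $Z$ on $\{D\psi(y):D\in\mathcal D\}$ lies in $\{D\psi(y):D\in e_2^\perp\}$. As $e_2$ is arbitrary, this projection involves only derivatives of order less than $n$. So, with $X_j$ taken at the point $y$,
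\begin{equation}\label{e:orth}
\E[Z\,X_j(h)]=0,\qquad h\in H_j,\ y\in O',
\end{equation}
for $j=n$ and $j=n+1$.

Suppose that \eqref{e:orth} holds for $j$ and $j+1$, with $j\geq2$. Differentiating in $y$ and using \eqref{e:frenet} gives $\E[Z\,X_{j-1}(B_{j,1}h)]=0$. The map $B_{j,1}$ is onto because $S_1$ is injective, so \eqref{e:orth} holds for $j-1$. By induction it holds for all $j\leq n+1$. Thus $C_{x,y}=0$ on $O\times O'$, which contradicts \eqref{e:opp}. \qed

\subsection{Proof of (iii) in Theorem \ref{t:main}}

Let $\Gamma_0$ be a non-zero smooth stationary covariance supported in the open unit ball. Let $w=(k,0,\dots,0)$ and
\[
\Gamma_\pm(x)=\Gamma_0(x)\pm\tfrac14\big(\Gamma_0(x-w)+\Gamma_0(x+w)\big).
\]
The spectral density of $\Gamma_\pm$ is that of $\Gamma_0$ multiplied by $1\pm\frac12\cos(k\lambda_1)$. So $\Gamma_\pm$ are the covariances of stationary fields $\psi_\pm$ satisfying Assumption \ref{ass}. They are equal on the unit ball around $0$ and opposite on the unit ball around $w$, hence the fields are not equivalent.

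Let $x_1,\dots,x_m$ be distinct, with $m\leq k$. Join $i$ to $j$ if $|x_i-x_j-\omega_{ij}w|<1$ for some $\omega_{ij}\in\{-1,0,1\}$, which is then unique. Summing along a simple cycle of this graph gives $k|\sum\omega_{ij}|<m$, so the sum vanishes. There are therefore integers $h_i$ with $\omega_{ij}=h_i-h_j$ on every edge. Derivatives at two points which are not joined are uncorrelated. It follows that $(J_{x_i}\psi_-)_{i}$ has the law of $((-1)^{h_i}J_{x_i}\psi_+)_{i}$.

A change of sign at $x_i$ preserves the condition $\nabla\psi(x_i)=0$ and the factor $|\det\nabla^2\psi(x_i)|$, and it turns index $\ell$ into index $d-\ell$. Since $\LL=d-\LL$, Theorem \ref{t:kr}(a) gives the same $K_m$ for both fields. \qed

\subsection{Proof of Lemma \ref{l:poly}}\label{s:poly}

Step 1 below is the monodromy and uniform position argument of Harris \cite{Har79,Har80}. Step 2 is a variant of the fact that a generic form is determined by its Jacobian ideal, see \cite{Don}. We use two further results.
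\begin{itemize}
\item \emph{Alexander and Hirschowitz} \cite{AH,BO}. If $\nu\geq5$ and $k(d+1)\leq\binom{\nu+d}{d}$, there are $k$ points of $\mathbb C^d$ at which the values and gradients of a polynomial of degree at most $\nu$ can be prescribed arbitrarily.
\item \emph{Harnack's curves} \cite{Harn,IV}. For every $h\geq3$ there is a smooth real projective plane curve of degree $2h$ with $\frac32h(h-1)+1$ even ovals. For a suitable sign of its equation $F$, this is the number of components of $\{F>0\}$ in $\R\mathbb P^2$.
\end{itemize}
We also use elementary Hermite interpolation: the derivatives of order at most $r$ at $j$ distinct points can be prescribed in degree $(r+1)j-1$.

In Steps 1 to 3 the polynomials and the points are complex, and ``generic'' refers to the Zariski topology. Let $\Omega\subset P_n$ be the Zariski open set of polynomials whose part of degree $n$ has no critical point other than $0$, and whose critical points are all non-degenerate. By B\'ezout's theorem each $p\in\Omega$ has $\mu=(n-1)^d$ critical points.

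\emph{Step 1: uniform position.}
We show that the monodromy group of the critical points over $\Omega$ is the full symmetric group. The triples $(p,z,z')$ with $z\neq z'$ and $\nabla p(z)=\nabla p(z')=0$ form a vector bundle over the space of pairs $(z,z')$. This variety is irreducible, so its open subset $\{p\in\Omega\}$ is connected. The group is therefore doubly transitive.

Next take $p$ generic in the linear space $\{\nabla p(0)=\partial_1\nabla p(0)=0\}$. Its part of degree $n$ has no non-zero critical point, its Hessian at $0$ has rank $d-1$, and $\partial_1^3p(0)\neq0$. For fixed $z\neq0$, being a degenerate critical point is a condition of codimension $d+1$ on $p$, so all the other critical points are non-degenerate. Add to $p$ the first coordinate multiplied by $t$, and let $t$ run over a small circle around $0$. The two critical points near $0$ are exchanged and the others are fixed. A doubly transitive group containing a transposition is the full symmetric group.

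Consequently the variety of tuples $(p,z_1,\dots,z_\mu)$, with $p\in\Omega$ and $(z_i)$ an ordering of its critical points, is smooth and connected, hence irreducible. For $S\subset\{1,\dots,\mu\}$, consider the rank of the map $q\mapsto(\nabla q(z_i))_{i\in S}$ on $P_{n+1}$. By symmetry, its generic value depends only on $|S|$, and we call it $r_{|S|}$. There is thus a non-empty Zariski open set $\Omega'\subset\Omega$ such that, for $p\in\Omega'$, \emph{any} $j$ critical points of $p$ give rank $r_j$.

If $r_{j+1}=r_j$, the conditions at $j$ critical points imply the conditions at each of the others, so $r_j=r_\mu$. Hence the sequence $(r_j)$ increases strictly until it reaches $r_\mu$.

\emph{Step 2: $r_\mu=\dim P_{n+1}-1$.}
Let $p\in\Omega$, and let $q\in P_{n+1}$ be critical at all the critical points of $p$. After homogenisation, the $\partial_jp$ define a reduced complete intersection of $\mu$ points, so they generate the homogeneous ideal of these points. Therefore $\nabla q=\mathsf A\nabla p$ for a matrix $\mathsf A$ of polynomials of degree at most $1$. In particular
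\[
\mathsf D_{\mathsf A}p:=\big(\partial_k(\mathsf A\nabla p)_i-\partial_i(\mathsf A\nabla p)_k\big)_{i,k}=0 .
\]
The operator $\mathsf D_{\mathsf A}$ involves derivatives of orders $1$ and $2$, and its symbol of order $2$ is $(\mathsf A\xi)\wedge\xi$. This symbol vanishes identically only if $\mathsf A=b(z)\mathrm{Id}$, and then $\mathsf D_{\mathsf A}p=\nabla p\wedge\nabla b$. So $\mathsf D_{\mathsf A}$ is a non-zero operator, unless $\mathsf A$ is a constant multiple of the identity.

For a non-zero $\mathsf D_{\mathsf A}$, choose $j_0=d^2(d+1)+1$ points at each of which some coefficient is non-zero. If $n\geq3j_0-1$, Hermite interpolation at these points shows that the kernel of $\mathsf D_{\mathsf A}$ has codimension at least $j_0$ in $P_n$. The matrices $\mathsf A$ form a space of dimension $j_0-1$, so a generic $p$ lies in none of these kernels. For such a $p$, the polynomial $q$ is a multiple of $p$.

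\emph{Step 3: a bound on the number of points needed.}
Let $k=\lfloor\binom{n-2+d}{d}/(d+1)\rfloor$. Take points $w_1,\dots,w_k$ as in the theorem of Alexander and Hirschowitz, with $\nu=n-2$. Let $g_i$, of degree at most $n-2$, equal $1$ at $w_i$ and vanish with its gradient at the other $w_j$. The product of $g_i$ with the sum of the squares of the coordinates of $z-w_i$ is critical at every $w_j$, and its Hessian at $w_i$ is invertible. So a generic linear combination of these products has all the $w_i$ as non-degenerate critical points.

Remove its constant term and perturb it into $\Omega'$. The $k$ critical points persist, and the $dk$ gradient conditions at them remain independent. Hence $r_k=dk$. By Steps 1 and 2, we have $r_j=r_\mu$ whenever $N\leq j\leq\mu$, where
\[
N:=k+(r_\mu-dk)=\binom{n+1+d}{d}-2-(d-1)k\ \sim\ \frac{2\,n^d}{(d+1)!}\qquad(n\to\infty).
\]

\emph{Step 4: real critical points of a given index.}
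The real points of $\Omega'$ are dense in the real space $P_n$. It is therefore enough to find a non-empty open set of real polynomials with at least $N$ critical points of index $\ell$. Any $p_0\in\Omega'$ in this set satisfies \eqref{e:torelli}.

Let $\tau$ be the Chebyshev polynomial of degree $n$, and consider the sum of the values of $\tau$ at the $d$ coordinates. This polynomial has at least $\binom d\ell\lfloor(n-1)/2\rfloor^d$ non-degenerate critical points of index $\ell$, and so do all nearby polynomials. For large $n$ this number exceeds $N$ if $d\geq3$, because $(d+1)!>2^{d+1}$. It also exceeds $N\sim n^2/3$ if $d=2$ and $\ell=1$.

There remain the extrema in dimension $2$. Take Harnack's polynomial $F$ with $h=\lfloor n/2\rfloor$. The line at infinity meets the closures of at most $2h$ components of $\{F>0\}$. Each of the other components is a bounded plane domain, with $F>0$ inside and $F=0$ on the boundary. Every polynomial close to $F$ has a local maximum in each of these domains. This gives at least $\frac32h(h-1)+1-2h\sim 3n^2/8$ local maxima, which are non-degenerate for polynomials in $\Omega'$. Since $3/8>1/3$, this settles $\ell=2$ for large $n$, and $-F$ settles $\ell=0$. \qed

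\medskip
For $d=2$, all the requirements hold with $n=110$. Then $a=6326$, $k=1998$ and $N=4328$, while Harnack's curve provides at least $4346$ maxima.

\begin{thebibliography}{BBKS86}

\bibitem[AD22]{AD} J.-M. Aza\"is and C. Delmas. Mean number and correlation function of critical points of isotropic Gaussian fields and some results on GOE random matrices. \emph{Stochastic Process. Appl.}, 150:411--445, 2022.

\bibitem[AH95]{AH} J. Alexander and A. Hirschowitz. Polynomial interpolation in several variables. \emph{J. Algebraic Geom.}, 4:201--222, 1995.

\bibitem[AL25]{AL} M. Ancona and T. Letendre. Multijet bundles and application to the finiteness of moments for zeros of Gaussian fields. \emph{Anal. PDE}, 18, 2025.

\bibitem[AW09]{AW} J.-M. Aza\"is and M. Wschebor. \emph{Level sets and extrema of random processes and fields}. Wiley, 2009.

\bibitem[BBKS86]{BBKS} J. M. Bardeen, J. R. Bond, N. Kaiser, and A. S. Szalay. The statistics of peaks of Gaussian random fields. \emph{Astrophys. J.}, 304:15--61, 1986.

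\bibitem[BCW20]{BCW} D. Beliaev, V. Cammarota, and I. Wigman. No repulsion between critical points for planar Gaussian random fields. \emph{Electron. Commun. Probab.}, 25, 2020.

\bibitem[BO08]{BO} M. C. Brambilla and G. Ottaviani. On the Alexander-Hirschowitz theorem. \emph{J. Pure Appl. Algebra}, 212:1229--1251, 2008.

\bibitem[Cal53]{Cal} E. Calabi. Isometric imbedding of complex manifolds. \emph{Ann. of Math.}, 58:1--23, 1953.

\bibitem[CCW25]{CCW} J. Chevallier, J.-F. Coeurjolly, and R. Waagepetersen. Critical point processes obtained from a Gaussian random field with a view towards statistics. arXiv:2507.04753, 2025.

\bibitem[CS18]{CS} D. Cheng and A. Schwartzman. Expected number and height distribution of critical points of smooth isotropic Gaussian random fields. \emph{Bernoulli}, 24:3422--3446, 2018.

\bibitem[Don83]{Don} R. Donagi. Generic Torelli for projective hypersurfaces. \emph{Compositio Math.}, 50:325--353, 1983.

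\bibitem[ES80]{ES} G. M. Engel and H. Schneider. Matrices diagonally similar to a symmetric matrix. \emph{Linear Algebra Appl.}, 29:131--138, 1980.

\bibitem[GS24]{GS} L. Gass and M. Stecconi. The number of critical points of a Gaussian field: finiteness of moments. \emph{Probab. Theory Related Fields}, 190, 2024.

\bibitem[Har76]{Harn} A. Harnack. Ueber die Vieltheiligkeit der ebenen algebraischen Curven. \emph{Math. Ann.}, 10:189--198, 1876.

\bibitem[Har79]{Har79} J. Harris. Galois groups of enumerative problems. \emph{Duke Math. J.}, 46:685--724, 1979.

\bibitem[Har80]{Har80} J. Harris. The genus of space curves. \emph{Math. Ann.}, 249:191--204, 1980.

\bibitem[IV96]{IV} I. Itenberg and O. Viro. Patchworking algebraic curves disproves the Ragsdale conjecture. \emph{Math. Intelligencer}, 18(4):19--28, 1996.

\bibitem[LL23]{LL} S. Ladgham and R. Lachi\`eze-Rey. Local repulsion of planar Gaussian critical points. \emph{Stochastic Process. Appl.}, 166, 2023. arXiv:2209.04150.

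\bibitem[Sod00]{Sod} M. Sodin. Zeros of Gaussian analytic functions. \emph{Math. Res. Lett.}, 7:371--381, 2000.

\bibitem[Spi79]{Spi} M. Spivak. \emph{A comprehensive introduction to differential geometry}, volume IV. Publish or Perish, second edition, 1979.

\bibitem[Ste21]{Ste} M. Stevens. Equivalent symmetric kernels of determinantal point processes. \emph{Random Matrices Theory Appl.}, 10, 2021. arXiv:1905.08162.

\end{thebibliography}

\end{document}
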